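# Non-cooperative self-assembly cannot enforce aperiodicity: a 2D pumping lemma without the fragile case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pumping lemma that constrains the guaranteed outcome of every planar temperature 1 tile assembly system, directed or not.

Earlier pumping lemmas state that a long path is either pumpable or "fragile", meaning that it can be blocked. They say nothing about a system in which every long path can be blocked, but some long path always grows. We show that if all terminal assemblies reach a region far from the seed, then a producible path repeats a segment, as many times as we wish, within bounded distance of that region.

It follows that a tile set without periodic paths can always be halted within constant distance of the bounding box of its seed, even if it has infinite paths. It also follows that no pattern free of long periodic runs can be assembled, at any scale. For systems that leave some half-line empty we obtain an exact alternative: there is a finite terminal assembly, or an infinite, ultimately periodic path.

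## 1 Introduction

Algorithmic self-assembly asks what molecules can build and compute by sticking to each other. Its standard model is Winfree's abstract tile assembly model [13], where square tiles attach to a seed one at a time, in an order that the programmer does not control.

At temperature 2, a tile can be made to wait for two neighbours, and the model simulates Turing machines [12, 13]. At temperature 1, the *non-cooperative* case, one matching glue is always enough. This still allows computation in three dimensions. In the plane, the simulation of Cook, Fu and Schweller fails for some orders of growth [4]. The planar model can neither simulate the cooperative one [7] nor run Turing machines inside a rectangle [11], and it is conjectured that it cannot compute reliably at all.

The usual approach is to *pump*, that is, to repeat the part of a path between two tiles of the same type. Meunier and Regnault [8] showed that this is harder than for finite automata: with $n$ tile types, all terminal assemblies can be finite and share a path of width $\Omega(n\log n)$. Meunier, Regnault and Woods [10] then proved that a path exceeding an exponential bound is pumpable or *fragile*, which means that another producible assembly conflicts with it. Directed systems have no fragile paths, and they are now well understood [5, 6, 9].

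Doty, Patitz and Summers [5] asked whether directedness can be removed from this theory. The difficulty is that every long path might be fragile, while blocking one path always releases another. Nor can we expect pumping to hold path by path, because **some tile sets have infinite paths but no periodic one**. Indeed, the existence of an infinite path is undecidable [1], whereas its absence and the existence of a periodic path are both semi-decidable. For Wang tiles, the ability to enforce aperiodicity was the key to undecidability [3]. We show that at temperature 1, aperiodicity can occur but cannot be enforced.

A *pumpable segment* of vector $\vec v$ is a finite path whose end tiles have the same type and are $\vec v$ apart, and whose translates by $0,\vec v,2\vec v,\dots$ form an infinite path in the empty plane. Given a function $\mu:\mathbb Z^2\to\mathbb N_{>0}$, a *$\mu$-repetition* consists of $\mu(\vec v)$ consecutive copies of such a segment.

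**Theorem 1.1.** *For every tile set $T$ and every function $\mu$, there is a constant $R$ with the following property. Let $\sigma$ be a finite seed and $B$ a rectangle, and suppose that one of these conditions holds for $(T,\sigma,1)$:*

*(a) $\sigma$ is at distance more than $R$ from $B$, and every terminal assembly has a tile in $B$;*

*(b) $\sigma$ lies in $B$, and every terminal assembly has a tile at distance more than $R$ from $B$.*

*Then some producible path contains a $\mu$-repetition within distance $R$ of $B$.*

The constant does not depend on the seed, and the terminal assemblies may be infinite and share no path. Part (a) is local, so it applies even when the system also grows periodic paths elsewhere.

**Corollary 1.2.** *If $T$ has no pumpable segment, there is a constant $R$ such that every finite seed grows into some terminal assembly lying within distance $R$ of its bounding box.*

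Now give each tile type a colour, and count empty sites as white. A system *paints* a colouring $\chi$ of $\mathbb N^2$ if every terminal assembly shows $\chi$ on $\mathbb N^2$, whatever it does elsewhere. This includes the weak self-assembly of [5]. Call $\chi$ *non-repetitive* if, for each $\vec v\ne0$, its monochromatic arithmetic progressions of difference $\vec v$ have bounded length.

**Corollary 1.3.** *No temperature 1 system paints a non-repetitive colouring, at any scale.*

One example is $\lfloor x\sqrt2+y\sqrt3\rfloor \bmod 2$. Another is $(\theta(x),\theta(y))$, where $\theta$ is the Thue–Morse word, whose monochromatic progressions of any fixed difference have bounded length [2, Proposition 6]. A scaled copy of the latter is easy to paint at temperature 2, with a binary counter along each axis and tiles that copy two bits across the quadrant.

When growth cannot wind freely around the seed, the repetition can be made infinite. This covers all systems confined to a half-plane.

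**Theorem 1.4.** *Suppose that some horizontal or vertical half-line of sites is empty in every producible assembly of $(T,\sigma,1)$. Then the system has a finite terminal assembly, or an infinite, ultimately periodic producible path.*

The proofs construct an order of growth that blocks all dangerous paths together. They borrow from [10, 11] the left-to-right comparison of paths and the use of visibility rays. Lemma 3.9 is the window movie argument of [7].

These results do not settle the conjecture that temperature 1 cannot compute. They leave room for computations that use long periodic wires, and for patterns with long periodic runs such as the Sierpinski triangle.

## 2 Definitions and preliminaries

### 2.1 Abstract tile assembly model

A *tile type* is a unit square with a glue, possibly null, on each side. A *tile* is a tile type centred at a *site* of $\mathbb Z^2$. Adjacent tiles *bind* if their touching glues are equal and not null. An *assembly* is a set of tiles on distinct sites, connected by bonds.

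A system $(T,\sigma,1)$ has a finite set $T$ of tile types and a finite seed assembly $\sigma$. A step adds, on an empty site, a tile that binds to at least one tile already present. An assembly is *producible* if it results from $\sigma$ by finitely or infinitely many steps, and *terminal* if moreover no step is possible. The system is *directed* if it has only one terminal assembly. Distances are measured in the maximum norm.

### 2.2 Paths and non-cooperative self-assembly

A *path* is a sequence of tiles on distinct sites, each binding to the next. It is *producible* if it avoids $\sigma$ and its first tile binds to $\sigma$.

For each tile type, and each direction in which some type binds to it, fix one such type. A *move* of a tile is the directed edge from its site to the neighbouring site in such a direction. The move is *free* if its head is empty, and *performing* it places the chosen type there. An *extension* of an assembly $\alpha$ is a sequence of moves that can be performed in order, the first from a tile of $\alpha$ and each later one from the tile just placed.

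**Observation 2.1.** *Every finite producible assembly $\alpha$ is contained in a terminal assembly whose other tiles all lie on extensions of $\alpha$.*

To see this, perform free moves in the order in which they appear.

The *tree* of an assembly consists of a spanning tree of the bonds of the seed and of the moves performed so far, drawn in the plane.

A *dual curve* is a simple curve that follows the sides of the unit squares centred at the sites. The *front* of an oriented dual curve is its right-hand side, and the *back* is its left-hand side. A directed edge crosses one side of a square. The ends of that side are the *left* and *right corners* of the edge.

We use the Jordan curve theorem for polygonal curves that are closed or go to infinity at both ends.

## 3 Stopping the growth

### 3.1 Definition of the closable branches

We first consider growth from a single glue, next to a line that it is not allowed to cross.

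**Definition 3.1.** A *source* is a triple $c=(e,t,\beta)$, where $e$ is a directed edge and $t$ is a tile type placed at its head. The *barrier* $\beta$ is a dual curve that starts at the left corner of $e$, does not cross $e$, and ends with a ray. The source is *straight* if $\beta$ is a ray pointing to the left of $e$ or in the direction of $e$.

A *branch* of $c$ is a self-avoiding walk $z_0z_1\dots z_k$ that begins with $e$, continues by moves, and does not cross $\beta$. The branch $z_0z_1$ is the *root*. The moves of a branch are those of its last tile, except the step back, ordered from left to right. Such a move is:

- a *child* if it produces a branch, with which we identify it;
- a *noose* if it crosses $\beta$ from the back, or if it does not cross $\beta$ and ends at some $z_i$, closing a clockwise cycle.

A noose of the first kind *catches* every prefix of the branch. One of the second kind catches the prefixes $z_0\dots z_j$ with $j>i$.

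Up to translation there are only $8|T|$ straight sources.

A *line from $v$* is a sequence of moves continuing the branch $v$, all of them children except possibly the last. Its *left children* are the children that leave it on its left.

**Definition 3.2.** The *closable* branches form the smallest set that contains $v$ whenever one of these conditions holds:

- **(C1)** all children of $v$ are closable;
- **(C2)** some line from $v$ ends with a noose catching $v$, and all its left children are closable.

A branch is *left-closed* if the line from the root to it has only closable left children. It is *critical* if it is left-closed and not closable.

Rule (C2) asks nothing of the children on the right, since the noose will enclose them. A closable branch has a finite derivation, which we call its *certificate*. Every critical branch has a critical child, namely its leftmost child that is not closable.

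A *plan* for $c$ is either a certificate for the root, or a left-closed branch $\pi$ together with certificates for its left children.

### 3.2 Basic properties

Plans are defined in the empty plane. We now show that they work in the presence of obstacles, provided that they are grown from right to left.

Let $e$ be a free move of a finite producible assembly $\alpha$. Let $c=(e,t,\beta)$ be a source, where $t$ is the type that $e$ places, and let $o$ be the left corner of $e$. Let $K$ be a plane tree formed by the tree of $\alpha$, the first half of $e$, and possibly some *extra arcs*. These arcs avoid the empty sites and the second half of $e$. They also avoid the segment from $o$ to the midpoint of $e$, although they may start at that midpoint.

Each move we perform is added to $K$. A move that runs into $K$ is *stopped*, and is never performed. Following it up to its first contact with $K$ closes a cycle, which we orient along the move. A move is *trapped* if it starts into the right side of such a cycle, while $o$ is on the left side.

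**Lemma 3.3.** *Fix a plan for $c$. Assume that no branch of the plan that can be grown without being stopped has a move crossing $\beta$ from the back. Then either the plan has a branch $\pi$ that can be grown entirely, or we can grow branches of the plan so that every free move of a new tile crosses $\beta$, meets an extra arc, or is trapped.*

*Proof.* We treat closable branches by recursion on their certificates. When we start to treat $v$, all of $v$ except its last tile is in place, and the following invariant holds: from the midpoint of $e$ onwards, every part of $K$ attached to $v$ is attached on its right.

If the last move of $v$ is stopped, there is nothing to do. Otherwise we perform it. In case (C1), we then treat the children of $v$ from right to left, which preserves the invariant.

In case (C2), we grow the line until one of its moves is stopped. By the assumption, this happens at the noose at the latest. The resulting cycle $C$ passes through all the tiles just placed. We claim that $o$ is on its left. There are three cases.

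- The move is the noose and it hits the branch itself. Then $C$ is clockwise, and $\beta$ leads from $o$ to infinity without crossing it.
- The move hits a part of $K$ attached behind $e$. Then $C$ contains $e$, whose left corner is $o$.
- The move hits a part attached to $v$ on the right. Then $C$ joins $v$ from the right and follows it forwards. The earlier portion of $v$ is therefore on the left of $C$, and so is $o$.

Hence all moves leaving the grown line on its right are trapped. We treat the children leaving it on its left, from right to left, starting at its last tile. This again preserves the invariant. Any other move of a new tile crosses $\beta$ or ends on an occupied site.

If the plan has a branch $\pi$ and one of its moves is stopped, we proceed exactly as in case (C2). ∎

### 3.3 Analysis of the branches

We now show that a source whose root is not closable has a periodic, left-closed way to infinity. The idea is to find a critical branch from which the situation looks like a fresh straight source.

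**Definition 3.4.** An *exposure* of $c$ is a pair $(v,\gamma)$, where $v$ is a critical branch other than the root, and $\gamma$ is a ray forming a straight source with the last edge and the last tile type of $v$. We require that $v$ does not cross $\gamma$. We also require that $\gamma$ is either disjoint from $\beta$, or a final part of $\beta$ parallel to the last edge of $v$.

An exposure is a *pivot* if no critical descendant of $v$ crosses $\gamma$ for the first time at its last edge.

Follow $\beta$ backwards to its start, then $v$ from the midpoint of $e$ to the midpoint of its last edge, then $\gamma$, omitting any part common to $\beta$ and $\gamma$. Let $F(v,\gamma)$ be the region on the left of this simple curve. It borders the front of $\beta\setminus\gamma$ and the back of $\gamma\setminus\beta$, and it does not contain the last site of $v$. Therefore:

$$\text{a descendant of } v \text{ stays outside } F(v,\gamma) \text{ until it crosses } \gamma. \tag{1}$$

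**Lemma 3.5.** *If the root of $c$ is not closable, then $c$ has a pivot.*

*Proof.* Rotate the plane so that $\beta$ ends going north. Far from $e$, the region $F(v,\gamma)$ is the sector running clockwise from $\beta$ to $\gamma$. Its *angle* is $0,1,2,3$ or $4$ quarter turns. A sector of angle $0$ is a half-strip, whose *width* may be zero. We order exposures by angle, and those of angle $0$ by width.

Suppose that there is no pivot. We define a region $F$ and an infinite walk $P$, all of whose prefixes are branches, such that $P$ has infinitely many sites in $F$ and:

(†) a long enough prefix of $P$ is critical whenever its last site can be joined to the front of $\beta$ inside $F$, without meeting the rest of the prefix.

*Construction of $P$.* If there is no exposure at all, let $F$ be the complement of $\beta$, and obtain $P$ from the root by always taking a critical child.

Otherwise, let $(v_0,\gamma)$ be a minimal exposure and $F=F(v_0,\gamma)$. The ray $\gamma$ is disjoint from $\beta$, since otherwise no branch could cross it and we would have a pivot. Put $\gamma_0=\gamma$.

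Suppose that we have an exposure $(v_i,\gamma_i)$ with $\gamma_i\subseteq\gamma$. It is not a pivot, so some critical descendant $w_i$ ends with its first crossing of $\gamma_i$. By (1), this crossing goes from front to back, into $F$. Continue from $w_i$ by always taking a critical child.

Let $\delta$ be the part of $\gamma$ beyond the crossing of $w_i$. The curve formed by $\beta$, $w_i$ and $\delta$ has the last site of $w_i$ on its left, and this left side differs from $F$ by a bounded set. If the continuation never crosses $\delta$, it stays on that side, and we take it as $P$. Otherwise, its first crossing of $\delta$ goes from back to front. This gives an exposure $(v_{i+1},\gamma_{i+1})$, where $\gamma_{i+1}$ is the rest of $\delta$, and we repeat. If the process never ends, let $P$ be the union of the $v_i$.

In both cases $P$ has infinitely many sites in $F$. After $v_0$, a prefix that is not critical lies strictly between some $v_i$ and $w_i$. By (1), its last site is separated from the front of $\beta$ by the curve bounding $F(v_i,\gamma_i)$. This proves (†).

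We now find an exposure on $P$, smaller than $(v_0,\gamma)$ if the latter was defined. This will be a contradiction.

*Case 1: $F$ has angle $0$.* Consider the westernmost column of the half-strip that contains infinitely many sites of $P$. Sufficiently far north, $P$ has no site between this column and $\beta$, so it has a vertical edge in the column. The west side of this edge is joined to the front of $\beta$ by a horizontal segment that avoids $P$. The front of $\beta$ is on the left of $P$, so the edge points north. The prefix ending with it is critical by (†). The ray going north from its left corner gives an exposure of smaller width.

*Case 2: $F$ has positive angle, or is the complement of $\beta$.* Take $n_0$ large. Let $z$ be the first site of $P$ in $F$ of norm at least $n_0$, let $n$ be its norm, and let $u$ be the prefix ending at $z$. Walking counterclockwise from $z$ along the sites of norm $n$ leads to the front of $\beta$ inside $F$. So $u$ is critical by (†).

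The last edge of $u$ either crosses the dual square of radius $n-\frac12$ outwards, or crosses $\gamma$ into $F$ just outside this square. Either way, its left corner lies on the side of the square that faces $z$.

If this is the north side and $z$ is east of $\beta$, the edge points north. The ray going north from its left corner then gives an exposure of angle $0$.

Otherwise, let $\gamma'$ be the ray from that corner running counterclockwise along that side. Every edge crossing $\gamma'$ has an end in $F$ of norm at least $n$. So $u$ does not cross $\gamma'$, and $(u,\gamma')$ is an exposure. Its angle is $0$, $1$, $2$ or $3$ when the side is respectively east, south, west, or north and west of $\beta$. The sector $F$ reaches these places only if its own angle is at least $1$, $2$, $3$ or $4$ respectively. So the new exposure is smaller. ∎

Let $(v,\gamma)$ be a pivot of $c$, and let $c'$ be the straight source it defines. For a branch $u$ of $c'$, let $vu$ be the walk obtained by identifying the first edge of $u$ with the last edge of $v$.

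**Lemma 3.6.** *The root of $c'$ is not closable. For every left-closed branch $u$ of $c'$, the walk $vu$ is a left-closed branch of $c$.*

*Proof.* Call $u$ *good* if $vu$ is a left-closed branch of $c$. The root of $c'$ is good. Let $m$ be a move of a good branch $u$. We compare its roles in the two sources.

1. *If $m$ is a child in $c'$, then in $c$ it is a child or a noose catching $v$.* By (1), it can cross $\beta$ only from the back. If instead it hits $v$, it closes a cycle containing the last edge of $v$. The ray $\gamma$ starts on the left of this cycle and goes to infinity without crossing it, so the cycle is clockwise.
2. *If $m$ is a noose in $c'$ catching $u'$, it is a noose in $c$ catching $vu'$.* By (1), it cannot cross $\beta$ from the front, and it can cross $\gamma$ from the back only if $\gamma\subseteq\beta$. A clockwise cycle is the same in both sources.
3. *If $m$ is a child in $c$ but not in $c'$, it is a first crossing of $\gamma$.* This is immediate from the definitions.

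Call $m$ *clear* if all children of $vu$ on the left of $m$ are closable in $c$. For a clear move, the noose in (i.e. item) 1 would make $v$ closable by (C2). Hence a clear child in $c'$ is a good branch. A clear move as in item 3 gives a left-closed branch of $c$, which is closable because $(v,\gamma)$ is a pivot.

We claim that if $u$ is good and closable in $c'$, then $vu$ is closable in $c$. We use induction on the certificate of $u$, and scan the moves of $u$ from left to right. The first move is clear. Suppose that we pass a clear move which is either not a child in $c'$, or a child with a smaller certificate. If it is a child in $c$, it is closable, by the previous paragraph and the induction hypothesis. So the next move is clear too.

In case (C1), the scan shows that all children of $vu$ are closable. In case (C2), it shows that the first move of the line is clear. If this move is a child, it leads to a good branch, and we repeat the scan there. The last move of the line is therefore clear, and by item 2 it is a noose catching $vu$. This proves the claim.

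Since $v$ is not closable, neither is the root of $c'$. Finally, scan in the same way along a left-closed branch $u$, applying the claim to its left children. This shows that $u$ is good. ∎

**Proposition 3.7.** *If the root of a source is not closable, the source has an infinite, ultimately periodic walk all of whose prefixes are left-closed branches.*

*Proof.* For each straight source whose root is not closable, choose a pivot, in a translation-invariant way. Let $c_0$ be the given source, and choose a pivot for it too. Let $v_i$ be the branch of the pivot of $c_i$, and $c_{i+1}$ the straight source that it defines. Lemmas 3.5 and 3.6 show that this continues forever.

By Lemma 3.6 and backward induction on $i$, the walk $v_iv_{i+1}\dots v_k$ is a left-closed branch of $c_i$. There are finitely many straight sources up to translation, so $v_0v_1v_2\dots$ is ultimately periodic. ∎

### 3.4 Analysis of the tile assembly system

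We now combine the plans of many sources by sweeping along a curve.

A *front* consists of three objects:

- a finite producible assembly;
- a plane tree $K$, formed by the tree of the assembly and by extra arcs that no extension meets;
- a piece $A$ of a dual curve, meeting $K$ exactly at its two ends, which may coincide.

The only cycle of $K\cup A$ has two sides, called *home* and *away*. We orient $A$ so that the away side is in front. An extension can change sides only by crossing $A$. An *entry* is an extension that starts at home and whose last move is its only crossing of $A$.

We also fix a *goal* $G$. This is a connected subset of the away side that avoids $K$ and touches $A$ at a point $q$. The front is *safe* if every extension starting away avoids $A$ and is separated from $G$ by one of a fixed finite family of closed curves.

**Lemma 3.8.** *Consider a safe front, and an entry whose last move $e$ crosses $A$ as early as possible and before $q$. Let $A'$ be the part of $A$ after $e$. Suppose that we are given a source $(e,t,\beta)$, a plan for it, and a final piece $A^*$ of $A'$, possibly empty, lying after $q$. Assume that the moves of every tile of the plan that can be placed:*

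- *avoid $G$;*
- *cross $\beta$ exactly when they cross $A'\setminus A^*$, and do so only before $q$.*

*Then either the branch $\pi$ of the plan can be grown entirely, or the assembly extends to a safe front with the same goal and a shorter arc. The lemma also holds with left and right exchanged.*

*Proof.* Grow the entry without its last tile, and add the first half of $e$ to $K$. This cuts the home side in two. Let $H$ be the piece bordered by the part of $A$ before $e$. Replacing $A$ by $A'$ transfers $H$ to the away side.

An extension starting in $H$ cannot leave $H$, since it would then yield an entry earlier than $e$. So the safety condition holds for every extension that does not begin with $e$.

Now apply Lemma 3.3, with $A^*$ as an additional extra arc. Its assumption holds: a branch that is not stopped never crosses $A'$, so its tiles are away, and their moves can cross $\beta$ only from the front. Suppose that $\pi$ is not grown entirely.

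Among the moves of the new tiles, let $f$ be the last one along $A'$ to cross $A'\setminus A^*$, and let $f'$ be the first one along $A'$ to cross $A^*$, when they exist. Add their first halves to $K$, and perform them if they are free. Let $A''$ be the part of $A'$ between them, keeping the old end where $f$ or $f'$ does not exist.

The away side is now cut into at most three pieces. The piece bordered by $A''$ contains $G$ and is the new away side. The others go home.

Consider an extension that starts on the new away side from a tile placed by the plan. Its first move does not cross $A'$, so it is trapped by a cycle $C$. The part of $A'$ from the left corner of $e$ up to the end of $A''$, together with $G$, is connected and avoids $C$. It therefore lies on the left of $C$.

The extension can cross $C$ only through the discarded part of $A^*$. That part is now at home, so the extension would have to cross $A''$ first. Hence it stays on the right of $C$, avoids $A''$, and is separated from $G$ by $C$. The new front is safe. ∎

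The sweep and its mirror image will meet in a narrow corridor, where the next lemma applies.

**Lemma 3.9.** *Given $T$, $\mu$ and a width $W$, there are constants $L$ and $D$ with the following property. Let $Z$ be a rectangle of $W$ columns and at least $D$ rows, disjoint from the seed. Suppose that a producible path starts outside $Z$, crosses its boundary only through one of the sides of length $W$, and gets $L$ rows deep. Then some producible path has a $\mu$-repetition in $Z$.*

*Proof.* Stop the path when it first gets $L$ rows deep. The *movie* of a line between two of these rows lists, in path order, the edges that cross it, each with its column, its direction and its two tile types. The number of possible movies depends only on $W$ and $T$. Take $L$ so large that two lines, $h\le L$ rows apart, have the same movie.

Cut the path at the deeper line, and keep the pieces on the entrance side. Replace the $i$th piece beyond that line by the $i$th piece beyond the shallower line, translated by $h$ rows. The pieces fit because the movies agree, and they are disjoint. We obtain a producible path.

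Doing this $k$ times gives a path with a zone of $(k+1)h$ rows in which the tiles and their outgoing edges are periodic, with period $h$ rows. This path fits in $Z$ if $D\ge(k+1)L$.

Take a portion of it that crosses the zone without leaving it. Two of its first $Wh+1$ sites are congruent modulo the period. From there on, the portion repeats the segment between them, which has at most $Wh$ edges and a nonzero vector of norm at most $WL$. There are at least $k/W-3$ copies.

The segment is pumpable. Indeed, in the periodic extension of the zone each site has only one successor, so a walk that revisited a site would cycle instead of drifting. It remains to choose $k$ so that $k/W-3\ge\mu(\vec v)$ for all $\vec v$ of norm at most $WL$. ∎

### 3.5 Conclusion of the proof

*Proof of Theorem 1.1.* **The plans.** Choose a plan for every source, invariantly under translation. If the root is closable, take a certificate. Otherwise, let $\pi$ be a prefix of the walk of Proposition 3.7 that is long enough to contain a $\mu$-repetition.

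The *radius* of a plan is that of a square centred on $e$ containing all moves of its tiles. Let the integer $r_0\ge1$ bound the radii for straight sources. Let $r\ge r_0$ also bound them for the finitely many sources whose barrier runs at most $r_0$ to the left of $e$, turns once, and then goes straight. Both bounds are taken for the mirror-image notions as well.

**The curve.** Let $L$ and $D$ be given by Lemma 3.9 for $W=12r+2$, and increase $D$ so that $D\ge L+20r$. Put $R=3D+200r$.

Enlarge $B$ by $D+100r$ in every direction. At the middle of its north side, add a rectangular notch of width $10r$ and length $L+10r$, pointing inwards in case (a) and outwards in case (b). Let $\partial$ be the resulting closed dual curve. Its home side is the one containing the seed, and it includes the notch.

The *core* consists of the points on the other side at distance more than $r+1$ from $\partial$. It is connected. In case (a) it contains $B$, and in case (b) it contains every site at distance more than $R$ from $B$. By hypothesis, every terminal assembly therefore meets the core.

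Let $q$ be the middle of the far end of the notch. Let $G$ be the core together with a segment joining it to $q$. Let $Z$ be the rectangle of width $W$ and length $D$ that shares its axis with the notch and starts $r+1$ rows from its mouth. The core surrounds $Z$ on three sides. Call an entry *deep* if its last move is at least $L$ rows deep in $Z$.

**The sweep.** Start with the seed and $A=\partial$. In the first step choose any entry, and take for $A'$ the whole curve $\partial$ cut at $e$. The proof of Lemma 3.8 applies to this step, with $H$ empty. In later steps, if some entry crosses $A$ before $q$, choose the earliest one. Otherwise choose the latest one and work in the mirror image.

Suppose that the chosen entry is not deep. If the next corner of $\partial$ is more than $r_0$ away, use the straight source whose barrier follows $\partial$. Otherwise use the source whose barrier follows $\partial$ around that corner and then goes straight.

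Sides of $\partial$ that are not adjacent are at least $10r$ apart. So the square containing the plan meets $\partial$ in a single arc, and it avoids $q$ and $G$. After $e$, this arc coincides with the barrier. Before $e$, it meets $A'$ at most in a final piece, which we take as $A^*$. Thus Lemma 3.8 applies.

Each step shortens $A$, and no step places a tile in the core. The sweep therefore ends in one of three ways.

1. *A branch $\pi$ is grown entirely.* The path leading to its end in the tree is producible and contains a $\mu$-repetition within distance $r$ of $\partial$.
2. *The chosen entry is deep.* The path from the seed to its end avoids the core, so it crosses the boundary of $Z$ only on the side facing the mouth. Lemma 3.9 gives a $\mu$-repetition in $Z$.
3. *There is no entry.* Extensions starting at home stay at home, and those starting away avoid $G$. By Observation 2.1, some terminal assembly avoids the core, contrary to the hypothesis.

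In the first two cases the repetition is within distance $R$ of $B$. ∎

*Proof of Corollary 1.2.* There are no $\mu$-repetitions, so condition (b) must fail for the bounding box of the seed. ∎

*Proof of Corollary 1.3.* Scaling by $k$ preserves non-repetitiveness. Indeed, every $k$th term of a progression of difference $\vec v$ in the scaled colouring gives a progression of difference $\vec v$ in the original.

Suppose then that a system paints a non-repetitive colouring $\chi$. Let $\mu(\vec v)$ be the maximum length of a monochromatic progression of difference $\vec v$, and let $R$ be given by Theorem 1.1. There is a non-white site $p$ at distance more than $R$ from the seed and from the boundary of the quadrant, since otherwise there would be arbitrarily long white runs.

Every terminal assembly has a tile at $p$. By part (a), a producible path has $\mu(\vec v)+1$ tiles of the same type in progression of difference $\vec v$ inside the quadrant. This path belongs to some terminal assembly, so these sites all have the same colour in $\chi$. This contradicts the definition of $\mu$. ∎

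*Proof of Theorem 1.4.* Extend the empty half-line backwards as far as it stays empty in all producible assemblies. If it becomes a whole line, slide it towards the seed until it is next to a producible tile. Everything beyond it is then always empty. Either way, we obtain an always empty half-line that starts next to a tile of some finite producible assembly $\alpha$.

Let $\rho$ be the dual ray along the left of this half-line, starting at a corner of that tile. No move of a producible tile crosses $\rho$.

Draw a dual rectangle strictly around $\alpha$, and let $q$ be the point where it meets $\rho$. Let $A$ be its boundary cut at $q$, and let $G$ be the part of $\rho$ outside it. Add to the tree of $\alpha$ the rest of $\rho$, joined to the centre of the tile where it starts. This is a safe front, with the outside as away side.

While there is an entry, choose the earliest one. Use the source whose barrier follows $A'$ and then $G$, with $A^*$ empty. If its root is closable, apply Lemma 3.8 to a certificate. Otherwise, try to grow the walk of Proposition 3.7. If it is never stopped, we have an infinite, ultimately periodic producible path. If it is stopped, apply Lemma 3.8 with a prefix $\pi$ that includes the stopped move.

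Unless we find an infinite path, no entry remains after finitely many steps. Every extension is then separated from the unbounded set $G$ by one of finitely many closed curves. By Observation 2.1, there is a finite terminal assembly. ∎

## 4 Conclusion, perspectives and open questions

Fragile paths offer no escape from pumping. Wherever a planar non-cooperative system is guaranteed to grow, far from its seed, it can also repeat itself nearby. Three questions remain.

First, does Theorem 1.4 hold without the empty half-line? In the unrestricted plane, the repetition that we find may eventually collide with the path leading to it. Sealing such a collision can create a larger obstacle for the next source, and our proof does not control this effect.

Second, does every system have a terminal assembly in which each tile type occupies a semilinear set? This would fully answer the question of [5]. It would require handling the branches that grow from an infinite periodic path, whereas our argument stops at the first repetition.

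Third, how large is $R$? Our proof gives no explicit bound. For $\mu$ large enough, the construction of [8] shows that $R$ must sometimes be $\Omega(n\log n)$ for $n$ tile types.
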